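# A Short Proof that Asynchronous Games with Causal Memory are Undecidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Gimbert's theorem that controlling an asynchronous automaton with causal memory is undecidable, for six processes and the local termination condition. We turn a two-counter machine directly into a game whose winning strategies describe finite inductive invariants of the machine.

## Introduction

An asynchronous automaton [Zie87] consists of finite-state processes which synchronize on shared actions. In the distributed form of the Ramadge and Wonham control problem [RW89], each process may block some of its actions, while the others belong to the environment. The processes have *causal memory*: whenever they synchronize, they tell each other everything they know. Their common goal is that every play terminates with all processes in final states.

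> **Distributed control problem.** Given such a game, do the processes have a winning strategy?

The decidability of control with causal memory was asked in [GLZ04]. Gimbert [Gim22] answered in the negative, already for six processes.

**Our contribution.** We give a simpler proof of this theorem (Theorem 3.1). The only external result it uses is the undecidability of halting for two-counter machines.

The proof in [Gim22] characterizes the solutions of the Post correspondence problem by eight local conditions, translates these into constraints on a coloring of a grid, and enforces the constraints by a game with six losing conditions. Several pairs of processes can be asked for the color of the same cell. Their answers must be forced to agree, and two adjacent cells are compared through a chain of four checks.

We keep the architecture of that game. The two pools of three processes which count by synchronizing in turn, the checks pairing one process from each pool, and the comparison of parallel answers by an uncontrollable action are all due to Gimbert. We make two changes.

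- A strategy describes a *finite inductive invariant* of a two-counter machine. The two pools hold the two counters, and a check asks whether a configuration belongs to the invariant. No computation has to be laid out on a grid, so the Post correspondence problem and the coloring problem both disappear.
- Each configuration is checked by *only one pair of processes, with only one possible causal past*. Hence there is no agreement to enforce, and two checks suffice to verify a step of the machine. Only diagonal neighbors can be compared in this way, but that is enough once the counters are doubled.

In the resulting game, every controllable action is local and no action involves more than two processes.

**Related work.** The problem is decidable for series-parallel systems [GLZ04], connectedly communicating processes [MTY05], tree architectures [GGMW13], and decomposable games, which include the games with four processes [Gim17]. After [Gim22], Hannibal [Han23] proved undecidability for Petri games with six players and a local safety condition. Adsul and Jain [AJ24] transferred undecidability to games on non-deterministic asynchronous transition systems.

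Counters have been used in neighboring settings. Finkbeiner and Olderog [FO17] represent them in Petri games by unboundedly many tokens. Jurdziński and Nielsen [JN00] reduce halting of two-counter machines, through a tiling problem, to hereditary history preserving bisimilarity. The general idea of enforcing a computation step by comparing the outputs of two parties who cannot observe each other is classical, see [PR90].

**Organisation of the paper.** The games are recalled in Section 1 and the counter machines in Section 2. The reduction is in Section 3.

## 1. Asynchronous Games and Causal Memory

We use the model of [Gim22].

**Definition 1.1 (Games).** A *game* has a finite set of processes. Each process $p$ has a finite set of states $Q_p$, an initial state and a set of final states. The finite set of actions is partitioned into *controllable* and *uncontrollable* actions. Each action $a$ has a non-empty set of processes $\mathrm{dom}(a)$ and a partial transition function from $\prod_{p\in\mathrm{dom}(a)}Q_p$ to itself.

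An action is *available* when its transition function is defined on the current states. Playing it updates the states of the processes in its domain. It is *local* if its domain is a singleton.

A *trace* is a word of actions, up to commutation of adjacent letters with disjoint domains. A trace $u$ is a *prefix* of every trace $uv$. A *play* is a trace that can be executed from the initial states. The *view* of $p$ in a play $u$ is the shortest prefix of $u$ which contains all the actions of $u$ involving $p$.

**Definition 1.2 (Strategies).** A *strategy* $\sigma$ assigns to each process, as a function of its view, a set of *allowed* actions which contains all the uncontrollable ones. A *$\sigma$-play* is a play in which every action is allowed, when it occurs, by all the processes in its domain. The strategy is *winning* if there are finitely many $\sigma$-plays and every maximal $\sigma$-play leaves all processes in final states.

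An action changes neither the state nor the view of a process outside its domain. Thus being a $\sigma$-play is invariant under commutation, and every prefix of a $\sigma$-play is a $\sigma$-play.

## 2. The Boundedness Problem

**Definition 2.1 (Two-counter machines).** A *machine* has a finite set $S$ of control states, an initial control state $s_0$, and a set of *instructions*
$$(s,a,b,d,e,s')\in S\times\{0,1\}^2\times\{-1,0,1\}^2\times S\qquad\text{with } a+d\ge0,\ \ b+e\ge 0 .$$
Its *configurations* are the triples $(s,x,y)\in S\times\mathbb N^2$. The instruction above induces the *steps*
$$(s,x,y)\to(s',x+d,y+e)\qquad\text{whenever } \operatorname{sgn}x=a,\ \ \operatorname{sgn}y=b .$$
The machine is *bounded* if finitely many configurations are reachable from $c_0=(s_0,0,0)$. It is *diagonal* if $d,e\in\{-1,1\}$ in every instruction.

A machine is deterministic if every configuration has at most one successor. By Minsky's theorem [Min67, Chapter 14], it is undecidable whether the run of a deterministic machine from $c_0$ halts.

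**Lemma 2.2.** *Boundedness of diagonal machines is undecidable.*

*Proof.* A boundedness test for arbitrary machines would decide halting. Indeed, an unbounded deterministic machine does not halt, and a bounded one can be simulated until it halts or repeats a configuration.

To make a machine diagonal, double its counters and split every instruction in two, according to
$$2=1+1,\qquad 0=1-1,\qquad -2=-1-1 .$$
The first half performs the original test $(a,b)$ and leads to a fresh control state. There both counters are odd, and the second half uses the test $(1,1)$. The new machine reaches exactly the configurations $(s,2x,2y)$ such that the old one reaches $(s,x,y)$, together with their immediate successors. So one machine is bounded if and only if the other is. ∎

## 3. Undecidability of Distributed Control with Six Processes

**Theorem 3.1 (Gimbert).** *The distributed control problem is undecidable for games with six processes.*

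Fix a diagonal machine $M$. We compute from it a game $G$ with six processes and prove the following equivalence. Together with Lemma 2.2, it gives the theorem.

**Lemma 3.2.** *The processes can win $G$ if and only if $M$ is bounded.*

### 3.1. Turning a counter machine into a game

**Types.** The states of $G$ record only the *type* of a configuration $c=(s,x,y)$, namely
$$[c]=(s,\ x\bmod 3,\ y\bmod 3,\ \operatorname{sgn}x,\ \operatorname{sgn}y)\ \in\ K=S\times\mathbb Z_3^2\times\{0,1\}^2 .$$
Only $c_0$ has type $[c_0]$. Write $(s,i,j,a,b)\leadsto(s',i',j',a',b')$ if $M$ has an instruction $(s,a,b,d,e,s')$ with $i'=i+d$ and $j'=j+e$ in $\mathbb Z_3$. Since $M$ is diagonal and $1\ne-1$ in $\mathbb Z_3$, any two configurations $c=(s,x,y)$ and $c'=(s',x',y')$ satisfy
$$c\to c'\quad\iff\quad [c]\leadsto[c']\ \text{ and }\ |x-x'|=|y-y'|=1. \tag{1}$$

**States and transitions.** There is a top pool $T_0,T_1,T_2$ and a bottom pool $B_0,B_1,B_2$. The letter $X$ stands for $T$ or $B$, and *indices of processes are read modulo $3$*.

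All processes have the same states: $\mathit{holding}$, $\mathit{ready}$, $\mathit{stopped}$, $\mathit{done}$, $\mathit{lost}$, the states $\mathit{idle}(a)$ for $a\in\{-1,0,1\}$, and the states $\mathit{asked}(k)$, $\mathit{yes}(k)$, $\mathit{no}(k)$ for $k\in K$. Every state is final except $\mathit{holding}$, $\mathit{asked}(k)$ and $\mathit{lost}$. Initially,
$$X_{-1}\text{ is in }\mathit{idle}(-1),\qquad X_0\text{ is in }\mathit{idle}(0),\qquad X_1\text{ is in }\mathit{holding}.$$

Each process $p$ has four local actions, which are controllable.

| Action | Transition of $p$ |
|---|---|
| $\mathtt{GO}_p$ | $\mathit{holding}\mapsto\mathit{ready}$ |
| $\mathtt{STOP}_p$ | $\mathit{holding}\mapsto\mathit{stopped}$ |
| $\mathtt{YES}_p$ | $\mathit{asked}(k)\mapsto\mathit{yes}(k)$ |
| $\mathtt{NO}_p$ | $\mathit{asked}(k)\mapsto\mathit{no}(k)$, if $k\neq[c_0]$ |

The shared actions are uncontrollable.

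| Action | Domain | Transition |
|---|---|---|
| $\mathtt{PASS}_{X_i}$ | $X_i,\ X_{i+1}$ | $(\mathit{ready},\mathit{idle}(a))\mapsto(\mathit{idle}(1),\mathit{holding})$ |
| $\mathtt{CHECK}_k$, for $k=(s,i,j,a,b)\in K$ | $T_i,\ B_j$ | $(\mathit{idle}(a),\mathit{idle}(b))\mapsto(\mathit{asked}(k),\mathit{done})$ |
| $\mathtt{LOSE}_{p,q}$, for $p\ne q$ | $p,\ q$ | $(\mathit{yes}(k),\mathit{stopped})\mapsto(\mathit{lost},\mathit{lost})$ |
| | | $(\mathit{yes}(k),\mathit{no}(k'))\mapsto(\mathit{lost},\mathit{lost})$, if $k\leadsto k'$ |

This completes the definition of $G$.

**How a pool counts.** The passes move a token around each pool. After $n$ passes in pool $X$, the token is with $X_{n+1}$. This process is not idle, and no other process of the pool is holding, ready or stopped. At this point we say that
$$X_{n-1},\ X_n,\ X_{n+1}\quad\text{have the }\textit{values}\quad n-1,\ n,\ n+1 .$$
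The first values are shown below, with a star marking the token.

| Passes | $0$ | $1$ | $2$ | $3$ | $4$ |
|---|---|---|---|---|---|
| $X_0$ | $0$ | $0$ | $3^*$ | $3$ | $3$ |
| $X_1$ | $1^*$ | $1$ | $1$ | $4^*$ | $4$ |
| $X_2$ | $-1$ | $2^*$ | $2$ | $2$ | $5^*$ |

The value of a process increases by $3$ when it receives the token, and does not change otherwise. So it is determined by the actions of that process.

An idle process of value $x$ is in state $\mathit{idle}(\operatorname{sgn}x)$. Thus, when a top process of value $x$ and a bottom process of value $y$ play $\mathtt{CHECK}_k$, we have $x,y\ge0$ and $k=[(s,x,y)]$, where $s$ is the control state in $k$. We say that the check is *about* the configuration $(s,x,y)$.

A checked process is never idle again and never receives the token. It therefore keeps its value, which at any later time is one of the two lower values $n-1,n$ of its pool. This gives two properties of every play.

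- **(a)** The values of two distinct checked processes of the same pool differ by exactly $1$.
- **(b)** If a checked process has value $x$, every process of its pool has value at most $x+2$.

### 3.2. Proof of Lemma 3.2

**From a bounded machine to a winning strategy.** Suppose that the set $R$ of reachable configurations is finite, with all counters at most $N$. Let $\sigma$ allow only the following controllable actions.

- A holding process allows $\mathtt{GO}$ if its value is at most $N+2$, and $\mathtt{STOP}$ otherwise.
- After a check about $c$, the asked process allows $\mathtt{YES}$ if $c\in R$, and $\mathtt{NO}$ otherwise.

These choices depend only on views. In particular, after a check the view of the asked process contains all the earlier actions of both participants, so it determines $c$.

In a $\sigma$-play each pool makes at most $N+2$ passes, and each process takes part in at most one check, one answer and one $\mathtt{LOSE}$. Hence there are finitely many $\sigma$-plays. In a maximal one no process is holding or asked, because the local action it allows would be available (for $\mathtt{NO}$, this uses $c_0\in R$).

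It remains to show that $\mathtt{LOSE}$ is never available. Suppose that a process is in state $\mathit{yes}([c])$ after a check about $c=(s,x,y)$, so that $c\in R$.

- By (b), all six values are at most $N+2$. So no process is stopped.
- Suppose that another process is in state $\mathit{no}([c'])$ after a check about $c'=(s',x',y')$, so that $c'\notin R$. The two checks involve four distinct processes, and (a) gives $|x-x'|=|y-y'|=1$. Since $c'$ is not a successor of $c$, equivalence (1) rules out $[c]\leadsto[c']$.

Thus $\sigma$ is winning.

**From a winning strategy to a finite invariant.** Let $\sigma$ be any winning strategy. Every $\sigma$-play extends to a maximal one, in which all states are final. This has two consequences.

- **(c)** No $\mathtt{LOSE}$ is available after a $\sigma$-play. Indeed, it cannot be blocked, and $\mathit{lost}$ cannot be left.
- **(d)** After a $\sigma$-play, a process which is holding or asked allows one of its available local actions. Otherwise its view and its non-final state would never change again.

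Let $h_{X,n}=\mathtt{GO}_{X_n}\mathtt{PASS}_{X_n}$ be the $n$-th handover of the token in pool $X$. It involves only $X_n$ and $X_{n+1}$. For a configuration $c=(s,x,y)$, put
$$u_{x,y}=h_{T,1}\cdots h_{T,x}\;h_{B,1}\cdots h_{B,y},\qquad w_c=\mathtt{CHECK}_{[c]}\,\mathtt{YES}_{T_x},$$
and define
$$I=\{\,c=(s,x,y)\mid u_{x,y}\,w_c\text{ is a $\sigma$-play}\,\}.$$
The set $I$ is finite, since $\sigma$-plays have bounded length. We show that it contains $c_0$ and is closed under steps, which implies that $M$ is bounded.

**The initial configuration.** The uncontrollable action $\mathtt{CHECK}_{[c_0]}$ is available initially. After it $\mathtt{NO}$ is not available, so $T_0$ allows $\mathtt{YES}$ by (d). Hence $c_0\in I$.

**Closure under steps.** Let $c=(s,x,y)\in I$ and $c\to c'=(s',x',y')$. After the $\sigma$-play $u_{x,y}w_c$, process $T_x$ is in state $\mathit{yes}([c])$, processes $T_{x-1},B_{y-1}$ are idle, and $T_{x+1},B_{y+1}$ are holding. We extend this play so that $T_{x'}$ is idle with value $x'$.

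- If $x'=x-1$, there is nothing to do.
- If $x'=x+1$, a $\mathtt{STOP}$ of $T_{x+1}$ would make $\mathtt{LOSE}$ available. By (c) and (d), this process allows $\mathtt{GO}$. Its uncontrollable $\mathtt{PASS}$ is then available, because $T_{x+2}=T_{x-1}$ is idle. We append $h_{T,x+1}$.

In the same way we make $B_{y'}$ idle with value $y'$. Let $v$ consist of the zero, one or two handovers appended.

Now $\mathtt{CHECK}_{[c']}$ is available and cannot be blocked. Since $[c]\leadsto[c']$, answering $\mathtt{NO}$ would make $\mathtt{LOSE}$ available. By (c) and (d), process $T_{x'}$ allows $\mathtt{YES}$. Therefore
$$u_{x,y}\;w_c\;v\;w_{c'}\quad\text{is a $\sigma$-play.}$$

We claim that $u_{x',y'}w_{c'}$ is a prefix of this trace. The factor $w_c$ involves only $T_x$ and $B_y$, which take no part in $v\,w_{c'}$. It can be moved to the end and dropped, leaving
$$u_{\max(x,x'),\,\max(y,y')}\;w_{c'} .$$
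If $x'=x-1$, the surplus handover $h_{T,x}$ involves only $T_x$ and $T_{x+1}$, which take no part in the actions that follow it. It can be moved to the end and dropped as well. The same holds for $h_{B,y}$ if $y'=y-1$. What remains is $u_{x',y'}w_{c'}$, which is thus a $\sigma$-play. Hence $c'\in I$.

This proves Lemma 3.2 and Theorem 3.1. ∎

## Conclusion

The proof rests on one property of the game: two parallel checks know the exact values of their counters, and these values differ by one in each pool. A finite transition table can then recognize a step of the machine from residues modulo $3$ and zero tests. The termination condition makes the invariant finite.

Like the proof in [Gim22], the construction also yields a many-one reduction from the halting problem. Add to a deterministic machine a third counter which counts its steps, and simulate the three counters with two, using Minsky's encoding $2^x3^y5^z$ [Min67, Chapter 14]. The resulting machine is bounded exactly when the original one halts. It remains to make it diagonal and apply Lemma 3.2.

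Each pool uses two processes to hold consecutive values and a third to carry the token. The case of five processes, raised in [Gim22], is not addressed here.
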